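\documentclass[a4paper,12pt]{scrartcl}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\RRa}{\mathbb{R}^\ast}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ph}{\widehat{\mathbb{P}}}
\newcommand{\Eh}{\widehat{\mathbb{E}}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of Cram\'er's criterion for recurrent extensions of
real-valued self-similar Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
Consider a real-valued self-similar Markov process which is absorbed at $0$ in
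finite time. Pant\'i, Pardo and Rivero showed that it has a self-similar
recurrent extension leaving $0$ continuously exactly when the underlying Markov
additive process satisfies Cram\'er's condition. We give a short proof of this
theorem, including uniqueness and the entrance law. Necessity and sufficiency
both come from one elementary fact: a Markov additive process is unkilled if and
only if its exponential functional is smaller than $t$ with probability $o(t)$.
The proof needs no irreducibility, and it corrects two weights in the formula
for the entrance law.
\end{abstract}

\section{Introduction and main results}

The question of how a self-similar Markov process can be continued after it
reaches $0$ goes back to Lamperti \cite{Lam}. For positive processes,
Vuolle-Apiala \cite{VA} and Rivero \cite{Riv05} found sufficient conditions for
the existence of a recurrent extension that leaves $0$ continuously.
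Fitzsimmons \cite{Fitz} and Rivero \cite{Riv07} then showed that the exact
criterion is Cram\'er's condition for the underlying L\'evy process. For
real-valued processes, the L\'evy process is replaced by a Markov additive
process (MAP), and the criterion is due to Pant\'i, Pardo and Rivero \cite{PPR}.
Our purpose is to give a simpler proof of their theorem.

The earlier proofs follow two routes. The first \cite{Riv07,PPR} constructs a
pair of extensions in weak duality, with the help of moment estimates for
exponential functionals. Its converse part uses Revuz measures, the uniqueness
theorem for purely excessive measures and the classification of the extensions
that leave $0$ by a jump. The second \cite{Fitz,Riv15} rests on Kuznetsov
measures and Kaspi's theorem on their time changes. Dereich, D\"oring and
Kyprianou \cite[Remark 1]{DDK} point out that it carries over to MAPs.

We use none of these tools. The entrance law of any self-similar excursion
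measure is written in terms of the exponential functional $I$ of a dual MAP,
which may be killed. Cram\'er's condition says that the dual is not killed.
Leaving $0$ continuously says that $I\le t$ has probability $o(t)$.
Lemma~\ref{lem:kill} shows that these are the same property, and it also gives
the only moment bound we need.

Several ingredients are borrowed. The time reversal in Lemma~\ref{lem:rev} is
that of Bertoin and Yor \cite[Lemma 2]{BY}; see \cite{ACGZ} for MAPs. The form
of the occupation measure in Lemma~\ref{lem:ss}, and the idea of exploiting its
excessivity, come from \cite{Riv05,Fitz,Riv07,PPR}. For positive processes, the
expression of all self-similar entrance laws through a killed dual is due to
Rivero \cite{Riv15}. Lemma~\ref{lem:kill} is a crude relative of the fact that
the density at $0+$ of the exponential functional of a killed subordinator is
the killing rate \cite{PRvS}, and it uses the device of differentiating the tail
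of the functional, as in \cite{CPY,Riv07}. Our contribution is to use this lemma
for both implications, together with the direct arguments that then replace the
potential theory.

We now fix the notation. Let $\RRa=\RR\setminus\{0\}$ and let $[x]$ be the sign
of $x$. Let $(X,\bP_x)$ be a real-valued self-similar Markov process (rssMp) of
index $\alpha>0$. Thus $X$ is a c\`adl\`ag strong Markov process, and for all
$a>0$ and $x\in\RR$ the map
\[
H_a\omega(t)=a\,\omega(a^{-\alpha}t)
\]
sends $\bP_x$ to $\bP_{ax}$. We assume throughout that
$T_0=\inf\{t>0:X_t=0\}$ is a.s.\ finite and that $0$ is a trap. We write
$P_tf(x)=\bE_x[f(X_t);t<T_0]$. Functions on $\RRa$ are given the value $0$ at
the origin.

The Lamperti--Kiu representation \cite{CPR} associates with $X$ a MAP $(\xi,J)$
on $\RR\times\{\pm1\}$. It may be killed at a time $\zeta$, from which on
$\xi=-\infty$. Let $\PP_i$ be its law when started from $(0,i)$, and put
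\[
Y^x_s=|x|J(s)e^{\xi(s)},\qquad A^x_s=\int_0^s|Y^x_r|^\alpha\,\dd r,\qquad
I=\int_0^\infty e^{\alpha\xi(s)}\,\dd s .
\]
The representation says that $(X,\bP_x)$ can be realised under $\PP_{[x]}$ by
\begin{equation}\label{eq:LK}
X_{A^x_s}=Y^x_s\quad(s<\zeta),\qquad T_0=|x|^\alpha I .
\end{equation}
We denote by $K_sf(x)=\EE_{[x]}[f(Y^x_s)]$ the semigroup of $Y$.

For $\theta>0$, let $M_t(\theta)$ be the matrix with entries
$\EE_i[e^{\theta\xi(t)};J(t)=j]\in[0,\infty]$. Let $u=(u_1,u_{-1})\ne0$ be a row
vector with entries in $[0,\infty)$. With the convention $0\cdot\infty=0$, we
call $(\theta,u)$ \emph{admissible} if
\[
0<\theta<\alpha\qquad\text{and}\qquad uM_t(\theta)\le u\quad\text{for all }t\ge0 .
\]
It is a \emph{Cram\'er pair} if moreover $uM_t(\theta)=u$ for all $t$.

Each admissible pair has a \emph{dual} MAP, with modulating states
$S=\{i:u_i>0\}$, defined by
\begin{equation}\label{eq:dual}
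u_i\,\Ph_i\big(\xi(t)\in\dd z,\,J(t)=j\big)
=u_j\,e^{-\theta z}\,\PP_j\big(-\xi(t)\in\dd z,\,J(t)=i\big),
\qquad i,j\in S,\ z\in\RR .
\end{equation}
Indeed, admissibility prevents $J$ from leaving $S$ under $\PP_j$, $j\in S$, so
these kernels satisfy the Chapman--Kolmogorov equations. They are continuous at
$t=0$ and have total mass $(uM_t(\theta))_i/u_i\le1$. Hence they define a
translation-invariant Feller semigroup on $\RR\times S$, that is, a possibly
killed MAP. The value of the total mass also shows that
\begin{equation}\label{eq:unkilled}
(\theta,u)\text{ is a Cram\'er pair}\iff
\Ph_i(\zeta=\infty)=1\text{ for all }i\in S .
\end{equation}

In \cite{PPR} the chain $J$ is tacitly irreducible, and $\theta>0$ is a
\emph{Cram\'er number} if $M_t(\theta)v=v$ for all $t$ and some positive column
vector $v$. For irreducible $J$, the matrices $M_t(\theta)$, $t>0$, commute and
have positive entries. By the Perron--Frobenius theorem, $\theta\in(0,\alpha)$
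is therefore a Cram\'er number if and only if it belongs to a Cram\'er pair
$(\theta,u)$, and $u$ is then positive and unique up to a factor. Let
$\PP^\sharp$ be the change of measure by the martingale
$e^{\theta\xi(t)}v_{J(t)}/v_{J(0)}$. The invariant law $\pi^\sharp$ of $J$ under
$\PP^\sharp$ is proportional to $(u_iv_i)$, so we may take
\begin{equation}\label{eq:u}
u_i=\pi^\sharp_i/v_i .
\end{equation}
The dual $\Ph^\sharp$ of $\PP^\sharp$ is defined by
$\pi_i^\sharp\Ph^\sharp_i(\xi(t)\in\dd z,J(t)=j)
=\pi_j^\sharp\PP^\sharp_j(-\xi(t)\in\dd z,J(t)=i)$. Substituting \eqref{eq:u}
shows that it is the process \eqref{eq:dual}.

An \emph{extension} of $X$ is a c\`adl\`ag strong Markov process on $\RR$ which
has the law of $X$ when stopped at $T_0$, and for which $0$ is regular and
recurrent, but not a trap. As in \cite{PPR}, the term \emph{recurrent extension}
is reserved for extensions with the scaling property. An \emph{excursion
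measure} is a non-zero $\sigma$-finite measure $\nn$ on c\`adl\`ag paths
absorbed at $0$ such that $0<T_0<\infty$ a.e., $X$ is Markov with semigroup
$(P_t)$ at positive times, and
\[
\nn(1-e^{-T_0})<\infty,\qquad
\nn\Big(\sup_t|X_t|>\delta\Big)<\infty\quad\text{for all }\delta>0 .
\]
It is \emph{normalised} if $\nn(1-e^{-T_0})=1$. It is determined by its entrance
law $\nn_tf=\nn(f(X_t),t<T_0)$, $t>0$. Like all the earlier proofs, ours uses
the two basic theorems of It\^o's theory; see \cite{Ito}, \cite{Sal} and
\cite[Chapters III and V]{Blu}.
\begin{enumerate}[(E1)]
\item The excursions of an extension $(X,\overline\bP_x)$ form a Poisson point
process. Its characteristic measure $\nn$, the It\^o measure, is an excursion
measure and is unique up to a factor. There is a constant $\ell\ge0$ such that,
for $q>0$ and bounded measurable $f$ on $\RR$,
\[
\overline\bE_0\int_0^\infty e^{-qt}f(X_t)\,\dd t
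=\frac{\ell f(0)+\int_0^\infty e^{-qt}\,\nn_tf\,\dd t}
{\ell q+\nn(1-e^{-qT_0})} .
\]
In particular, $\nn$ and $\ell$ determine the extension.
\item Suppose that $(P_t)$ is a Feller semigroup on $C_0(\RRa)$, and that
$x\mapsto\bE_x[e^{-T_0}]$ is continuous, with limit $1$ at $0$ and limit $0$ at
infinity. Let $\nn$ be an excursion measure of infinite mass. Then concatenating
the atoms of a Poisson point process with characteristic measure $\nn$ gives an
extension with It\^o measure $\nn$.
\end{enumerate}
An extension \emph{leaves $0$ continuously} if $\nn(X_{0+}\ne0)=0$. Our first
statement is the theorem of Pant\'i, Pardo and Rivero \cite[Theorem 1.2]{PPR}.

\begin{thm}\label{thm:main}
Assume that $J$ is irreducible. The following are equivalent:
\begin{enumerate}[(i)]
\item there is a Cram\'er number $\theta\in(0,\alpha)$;
\item $X$ has a recurrent extension that leaves $0$ continuously, with It\^o
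measure $\nn$ such that $\nn(1-e^{-T_0})=1$.
\end{enumerate}
The extension is then unique. For $t>0$ and bounded measurable $f$,
\begin{equation}\label{eq:ent}
\nn(f(X_t),t<T_0)=\frac1{C\,t^{\theta/\alpha}}\sum_{i\in S}u_i\,
\Eh_i\Big[f\big(i\,(t/I)^{1/\alpha}\big)I^{\theta/\alpha-1}\Big],
\end{equation}
where $S=\{\pm1\}$, $u$ is given by \eqref{eq:u}, $\Ph=\Ph^\sharp$ and
$C=\Gamma(1-\theta/\alpha)\sum_{i\in S}u_i\Eh_i[I^{\theta/\alpha-1}]
\in(0,\infty)$.
\end{thm}

In the arXiv version of \cite{PPR}, the weights $u_i$ are printed as $v_i\pi_i$,
where $\pi$ is the invariant law of $J$ under $\PP$. This gives the right answer
for stable processes, but not in general, as Section~\ref{sec:weights} shows.

We deduce Theorem~\ref{thm:main} from the next result, in which $J$ may be
reducible.

\begin{thm}\label{thm:gen}
Formula \eqref{eq:ent}, with $\Ph$ as in \eqref{eq:dual} and $C$ as above,
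defines a bijection between the Cram\'er pairs $(\theta,u)$, with $u$ taken up
to a positive factor, and the recurrent extensions of $X$ that leave $0$
continuously.
\end{thm}

Section~2 contains three examples, which are not used later. In Section~3 we
prove three lemmas, and in Section~4 we deduce the theorems from them.

\section{Examples}

\subsection{Stable processes}
Let $X$ be a stable process of index $\alpha\in(1,2)$ with jumps of both signs,
absorbed at $0$. Let $\rho$ be its positivity parameter and $\hat\rho=1-\rho$.
Write $M_t(z)=e^{tF(z)}$. The matrix exponent $F$ is computed in \cite{KKPW},
and the reflection formula gives
\[
F(\alpha-1)=\frac{\Gamma(\alpha)}{\pi}
\begin{pmatrix}-\sin\pi\alpha\rho&\sin\pi\alpha\hat\rho\\
\sin\pi\alpha\rho&-\sin\pi\alpha\hat\rho\end{pmatrix}.
\]
Both columns sum to zero, so $\theta=\alpha-1$ and $u=(1,1)$ form a Cram\'er
pair. This recovers the first example of \cite{PPR}.

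\subsection{Stretching a half-line}\label{sec:weights}
Integrating \eqref{eq:ent} over $t$ shows that the occupation measure of $\nn$
is proportional to $u_{[x]}|x|^{\alpha-1-\theta}\dd x$. Different ratios
$u_1/u_{-1}$ therefore give different formulas.

Take the symmetric stable process above, for which this measure is a multiple of
Lebesgue measure, and multiply its negative values by $\lambda>0$,
$\lambda\ne1$. The result is an rssMp whose extension is the image of the
original one. Its occupation measure is the image of Lebesgue measure, so the
weights must be proportional to $(1,\lambda^{-1})$. On the other hand, the
invariant function $|x|^{\alpha-1}$ is transformed into
$v_{[x]}|x|^{\alpha-1}$ with $v=(1,\lambda^{1-\alpha})$. The holding times of
$J$ in the state $-1$ are multiplied by $\lambda^{-\alpha}$, so
$\pi\propto(1,\lambda^{-\alpha})$. Thus
$(v_i\pi_i)\propto(1,\lambda^{1-2\alpha})$, which is not the required ratio.

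\subsection{Brownian motion}
Here $\alpha=2$, the chain $J$ is constant and $M_t(1)$ is the identity matrix.
Hence $(1,u)$ is a Cram\'er pair for every $u$, and the corresponding extensions
are the skew Brownian motions. So the uniqueness in Theorem~\ref{thm:main} does
require irreducibility.

\section{Some properties of exponential functionals and excursion measures}

\subsection{Killing and small values of the exponential functional}

The first lemma holds for every MAP with finitely many modulating states. It
allows $I=\infty$, in which case $I^{\gamma-1}=0$.

\begin{lem}\label{lem:kill}
Let $0<\gamma<1$. Then $\EE_i[I^{\gamma-1}]<\infty$ for all $i$, and the
following are equivalent:
\begin{enumerate}[(a)]
\item $\PP_i(\zeta=\infty)=1$ for all $i$;
\item $\PP_i(I\le t)=o(t)$ as $t\downarrow0$, for all $i$;
\item $\EE_i[I^{\gamma-1};I\le t]=o(t^\gamma)$ as $t\downarrow0$, for all $i$.
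\end{enumerate}
\end{lem}

\begin{proof}
Put $g_i(t)=\PP_i(I\le t)/t$ and $R_s=\int_s^\infty e^{\alpha\xi(r)}\dd r$. The
change of variables $s\mapsto R_s$ gives
\[
\int_0^1e^{\alpha\xi(s)}\ind_{\{R_s\le t\}}\,\dd s=(t\wedge I-R_1)^+ ,
\]
both sides being zero if $I=\infty$. Take expectations, use the Markov property
at time $s$ and divide by $t$:
\begin{equation}\label{eq:key}
\EE_i\int_0^{1\wedge\zeta}g_{J(s)}\big(te^{-\alpha\xi(s)}\big)\,\dd s
=\EE_i\bigg[\frac{(t\wedge I-R_1)^+}{t}\bigg].
\end{equation}
The right-hand side is at most $1$. Since $I>0$, it tends to
$\PP_i(R_1=0)=\PP_i(\zeta\le1)$ as $t\downarrow0$.

On the left-hand side, keep only the times at which $J(s)=i$ and
$e^{\alpha\xi(s)}\in[\frac12,2]$. By right-continuity they have positive
expected Lebesgue measure, and at these times the integrand is at least
$g_i(t/2)/4$. So the left-hand side is at least $a_ig_i(t/2)$, where $a_i>0$
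does not depend on $t$. It follows that every $g_i$ is bounded and that (a)
implies (b). Conversely, under (b) the left-hand side tends to $0$ by dominated
convergence. Then $\PP_i(\zeta\le1)=0$ for all $i$, which gives (a).

Finally, splitting $(0,t]$ into the intervals $(2^{-k-1}t,2^{-k}t]$, we get
\[
t^\gamma g_i(t)\le\EE_i[I^{\gamma-1};I\le t]
\le\frac{2^{1-\gamma}}{1-2^{-\gamma}}\,t^\gamma\sup_{r\le t}g_i(r).
\]
This proves that the moment is finite and that (b) and (c) are equivalent.
\end{proof}

\subsection{Time reversal}

Given a pair $(\theta,u)$, we write $\gamma=\theta/\alpha$ and define two
measures on $\RRa$ by
\[
m(\dd x)=\alpha u_{[x]}|x|^{-1-\theta}\dd x,\qquad
\mu(\dd x)=|x|^\alpha m(\dd x).
\]
The substitution $y=Y^x_s$ gives
\begin{equation}\label{eq:mK}
mK_s(\dd y)=\alpha\,(uM_s(\theta))_{[y]}\,|y|^{-1-\theta}\dd y .
\end{equation}
If the pair is admissible, we also set, for $t>0$,
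\begin{equation}\label{eq:nu}
\nu_tf=t^{-\gamma}\sum_{i\in S}u_i\,
\Eh_i\Big[f\big(i\,(t/I)^{1/\alpha}\big)I^{\gamma-1};\,I<\infty\Big].
\end{equation}
By Lemma~\ref{lem:kill} the measures $\nu_t$ are finite. Hence
$t\mapsto\nu_tf$ is continuous for every bounded continuous $f$ on $\RRa$.

\begin{lem}\label{lem:rev}
Let $(\theta,u)$ be admissible. Then $\Ph_i(I<\infty)=1$ for $i\in S$, and
\begin{equation}\label{eq:muP}
\int_t^\infty\nu_s\,\dd s=\mu P_t\le\mu,\qquad t>0 .
\end{equation}
\end{lem}

\begin{proof}
Let $\widehat K_s$ be the semigroup of $Y$ under $\Ph$. By \eqref{eq:dual} and
the substitution $y=Y^x_s$, we have
$m(\dd x)K_s(x,\dd y)=m(\dd y)\widehat K_s(y,\dd x)$. Iterating, we see that
reversing time on $[0,s]$ exchanges the finite-dimensional distributions of the
two processes started from $m$. Since $A^x_s$ is a limit of Riemann sums,
\[
\int m(\dd x)\,\EE_{[x]}\big[\Phi(x,A^x_s,Y^x_s);s<\zeta\big]
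=\int m(\dd x)\,\Eh_{[x]}\big[\Phi(Y^x_s,A^x_s,x);s<\zeta\big],
\]
first for $\Phi\in C_c(\RRa\times[0,\infty)\times\RRa)$, and then for all
measurable $\Phi\ge0$. Take $\Phi(x,a,y)=|x|^\alpha\varphi(a)|y|^\alpha f(y)$
with $\varphi,f\ge0$. Integrate over $s$ and substitute $t=A^x_s$ on both sides.
By \eqref{eq:LK},
\[
\int_0^\infty\varphi(t)\,\mu P_tf\,\dd t
=\int\mu(\dd x)f(x)\,\Eh_{[x]}\int_0^{|x|^\alpha I}\varphi(t)\,\dd t .
\]
Letting $f$ run over the indicators of compact intervals with rational
endpoints, we conclude that for almost every $t>0$,
\begin{equation}\label{eq:surv}
\mu P_tf=\int\mu(\dd x)f(x)\,\Ph_{[x]}(|x|^\alpha I>t)
\qquad\text{for all }f\ge0 .
\end{equation}
Replacing $(t,f)$ by $(a^\alpha t,f(\cdot/a))$ multiplies both sides by
$a^{\alpha-\theta}$. So \eqref{eq:surv} holds for every $t>0$, and in particular
$\mu P_t\le\mu$.

Now let $f(x)=\bP_x(T_0\le1)$, so that $P_kf(x)=\bP_x(k<T_0\le k+1)$. Summing
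\eqref{eq:surv} over $t=1,\dots,N-1$ gives
\[
(N-1)\int\mu(\dd x)f(x)\,\Ph_{[x]}(I=\infty)
\le\int\mu(\dd x)\,\bP_x(T_0\le N)
=\frac{N^{1-\gamma}}{1-\gamma}\sum_{i\in S}u_i\EE_i[I^{\gamma-1}].
\]
The last sum is finite by Lemma~\ref{lem:kill}. Letting $N\to\infty$, we see
that the integral on the left is zero. As $f$ is positive near $0$ on both
half-lines, $\Ph_i(I=\infty)=0$ for $i\in S$. The substitution $s=|x|^\alpha I$
now turns the right-hand side of \eqref{eq:surv} into
$\int_t^\infty\nu_sf\,\dd s$.
\end{proof}

\subsection{Self-similar excursion measures}

\begin{lem}\label{lem:ss}
Let $\nn$ be the normalised It\^o measure of a recurrent extension. Then
$\ell=0$, and there is an admissible pair $(\theta,u)$ such that $\nn_t=\nu_t$
for all $t>0$.
\end{lem}

\begin{proof}
The law $\overline\bP_0$ is invariant under $H_a$, so by (E1) the image of $\nn$
under $H_a$ is $k(a)\nn$ for some constant $k(a)$. The function
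$k(a)=\nn(1-e^{-a^\alpha T_0})$ is multiplicative and continuous. Hence
$k(a)=a^\theta$ for some $\theta$, and $\nn(1-e^{-qT_0})=q^\gamma$. By dominated
convergence, this quantity tends to $0$ as $q\to0$ and is $o(q)$ as
$q\to\infty$. Thus $0<\gamma<1$. By scaling, $\overline\bP_0(X_t=0)$ does not
depend on $t>0$, and by (E1) it equals $\ell q/(\ell q+q^\gamma)$ for every
$q>0$. This forces $\ell=0$.

The scaling of $\nn$ gives $\nn_tf=t^{-\gamma}\nn_1(f(t^{1/\alpha}\,\cdot))$.
Integrating over $t$,
\begin{equation}\label{eq:occ}
\int_0^\infty\nn_t\,\dd t=\mu,\qquad\text{where}\quad
u_i=\int_{[z]=i}|z|^{\theta-\alpha}\,\nn_1(\dd z).
\end{equation}
The vector $u$ is finite and non-zero, because the Markov property gives
$\int\mu(\dd x)\bE_x[e^{-T_0}]=\nn(1-e^{-T_0})=1$.

For $f\ge0$, put $Uf=\int_0^\infty K_sf\,\dd s$. By \eqref{eq:LK},
$Uf=\int_0^\infty P_t(|\cdot|^{-\alpha}f)\,\dd t$, and therefore
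\[
\nn_\varepsilon Uf=\int_\varepsilon^\infty\nn_t(|\cdot|^{-\alpha}f)\,\dd t
\ \uparrow\ mf\qquad\text{as }\varepsilon\downarrow0 .
\]
Since $UK_sf\le Uf$, it follows that $mK_s\le m$. By \eqref{eq:mK}, the pair
$(\theta,u)$ is admissible.

Now \eqref{eq:occ} and \eqref{eq:muP} give
$\int_t^\infty\nn_sf\,\dd s=\mu P_tf=\int_t^\infty\nu_sf\,\dd s$. For
$f\in C_c(\RRa)$ these integrals are finite and both integrands are continuous
in $s$. Hence $\nn_s=\nu_s$.
\end{proof}

\section{Proofs}

Let $(\theta,u)$ be admissible and $\delta>0$. By \eqref{eq:nu},
\[
\nu_t(|x|\ge\delta)=t^{-\gamma}\sum_{i\in S}u_i\,
\Eh_i\big[I^{\gamma-1};I\le t\delta^{-\alpha}\big].
\]
So \eqref{eq:unkilled} and Lemma~\ref{lem:kill}, applied to the dual, yield
\begin{equation}\label{eq:crit}
(\theta,u)\text{ is a Cram\'er pair}\iff
\lim_{t\downarrow0}\nu_t(|x|\ge\delta)=0 .
\end{equation}
Each half of Theorem~\ref{thm:gen} uses one direction of this equivalence.

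\begin{proof}[Proof of Theorem \ref{thm:gen}]
\emph{From an extension to a Cram\'er pair.}
Let $\nn$ be the normalised It\^o measure of a recurrent extension that leaves
$0$ continuously, and let $(\theta,u)$ be given by Lemma~\ref{lem:ss}. Since
$X_{0+}=0$ a.e.\ and $\nn(\sup_t|X_t|>1/2)<\infty$, dominated convergence gives
$\nu_t(|x|\ge1)=\nn(|X_t|\ge1)\to0$ as $t\downarrow0$. By \eqref{eq:crit},
$(\theta,u)$ is a Cram\'er pair. Moreover
$C=\int_0^\infty e^{-t}\nu_t1\,\dd t=\nn(1-e^{-T_0})=1$, so \eqref{eq:ent} is
the identity $\nn_t=\nu_t$.

\smallskip
\emph{From a Cram\'er pair to an extension.}
We first check the hypotheses of (E2). By scaling,
\[
\bE_x[e^{-T_0}]=\EE_{[x]}\big[e^{-|x|^\alpha I}\big],\qquad
\int_0^\infty e^{-qt}P_tf(x)\,\dd t
=\bE_{[x]}\int_0^\infty e^{-qt}f\big(|x|X_{t|x|^{-\alpha}}\big)\,\dd t .
\]
By dominated convergence, the first function has the required properties and the
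resolvent preserves $C_0(\RRa)$. As the paths are right-continuous, $(P_t)$ is
therefore a Feller semigroup.

Let $(\theta,u)$ be a Cram\'er pair. Lemmas~\ref{lem:kill} and~\ref{lem:rev}
show that $0<C<\infty$. Multiplying $u$ by a constant changes neither the dual
nor \eqref{eq:ent}, so we may assume $C=1$. For $f\in C_c(\RRa)$ and $r,t>0$,
\eqref{eq:muP} gives
\[
\int_t^\infty\nu_sP_rf\,\dd s=\mu P_{t+r}f=\int_t^\infty\nu_{s+r}f\,\dd s .
\]
These integrals are finite and the integrands are continuous, so
$\nu_sP_r=\nu_{s+r}$.

For $0<s<t$, start $X$ at time $s$ with initial measure $\nu_s$, and keep only
the paths that are non-zero at time $t$. These measures have the same finite
mass $\nu_t1$ and are consistent as $s$ decreases. By Kolmogorov's theorem they
define a measure on c\`adl\`ag paths indexed by $(0,\infty)$, which increases as
$t\downarrow0$. The limit $\nn$ is Markov with semigroup $(P_t)$ and entrance
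law $(\nu_t)$, and $0<T_0<\infty$ a.e. As
$\nn(T_0>t)=t^{-\gamma}/\Gamma(1-\gamma)$, it has infinite mass and
$\nn(1-e^{-T_0})=1$.

It remains to control the paths near time $0$. Fix $\delta>0$. By
right-continuity, for all small $t$ we have
$\bP_{\pm1}(\inf_{r\le t\delta^{-\alpha}}|X_r|\ge1/2)\ge1/2$. By scaling,
\[
\bP_x\Big(\inf_{r\le t}|X_r|\ge\delta/2\Big)\ge\tfrac12
\qquad\text{whenever }|x|\ge\delta .
\]
Apply the strong Markov property at the first time after $s$ at which $|X|$
exceeds $\delta$, and let $s\downarrow0$. This gives
\[
\nn\Big(\sup_{0<r<t}|X_r|>\delta\Big)\le2\,\nu_t(|x|\ge\delta/2),
\]
and the right-hand side tends to $0$ with $t$ by \eqref{eq:crit}. Hence
$X_{0+}=0$ a.e., and we set $X_0=0$. The same bound, together with
$\nn(T_0>t)<\infty$, shows that $\nn(\sup_r|X_r|>\delta)<\infty$.

Thus $\nn$ is an excursion measure, and (E2) provides an extension that leaves
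$0$ continuously. By \eqref{eq:nu}, the image of $\nn$ under $H_a$ is
$a^\theta\nn$. Applying $H_a$ to all the excursions therefore amounts to a
linear change of local time, which does not affect their concatenation. So the
extension has the scaling property.

\smallskip
\emph{The correspondence is one-to-one.}
A Cram\'er pair determines $\nn$ through \eqref{eq:ent}. Since $\ell=0$ by
Lemma~\ref{lem:ss}, it also determines the extension. Conversely, $\nn$
determines $\theta$ and $u/C$ through its occupation measure
$\int_0^\infty\nn_t\,\dd t=\mu/C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $J$ be irreducible. We saw in Section~1 that the Cram\'er pairs then consist
of a Cram\'er number in $(0,\alpha)$ and a multiple of the vector \eqref{eq:u},
and that $\Ph=\Ph^\sharp$. By Theorem~\ref{thm:gen}, we only have to show that
there is at most one such number.

Let $(\theta,u)$ be a Cram\'er pair and $0<\theta'<\theta$. We have
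$\xi(t)\to-\infty$ a.s. Indeed, either $\zeta<\infty$, or $Y^x_t$ converges to
$X_{T_0-}$, which must be $0$ because $I<\infty$. Moreover
$u_i\EE_i[e^{\theta\xi(t)}]\le u_1+u_{-1}$ for all $t$, and $u_i>0$, so the
variables $e^{\theta'\xi(t)}$ are uniformly integrable under each $\PP_i$. Hence
$M_t(\theta')\to0$ as $t\to\infty$, and $\theta'$ is not a Cram\'er number.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGZ} L.~Alili, L.~Chaumont, P.~Graczyk and T.~\.Zak.
Inversion, duality and Doob $h$-transforms for self-similar Markov processes.
\emph{Electron. J. Probab.} 22, 2017.

\bibitem{BY} J.~Bertoin and M.~Yor.
The entrance laws of self-similar Markov processes and exponential functionals
of L\'evy processes. \emph{Potential Anal.} 17:389--400, 2002.

\bibitem{Blu} R.~M. Blumenthal.
\emph{Excursions of Markov Processes}. Birkh\"auser, Boston, 1992.

\bibitem{CPY} P.~Carmona, F.~Petit and M.~Yor.
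On the distribution and asymptotic results for exponential functionals of L\'evy
processes. In \emph{Exponential Functionals and Principal Values Related to
Brownian Motion}, Bibl. Rev. Mat. Iberoamericana, 1997.

\bibitem{CPR} L.~Chaumont, H.~Pant\'i and V.~Rivero.
The Lamperti representation of real-valued self-similar Markov processes.
\emph{Bernoulli} 19:2494--2523, 2013.

\bibitem{DDK} S.~Dereich, L.~D\"oring and A.~E. Kyprianou.
Real self-similar processes started from the origin.
\emph{Ann. Probab.} 45, 2017. arXiv:1501.00647.

\bibitem{Fitz} P.~J. Fitzsimmons.
On the existence of recurrent extensions of self-similar Markov processes.
\emph{Electron. Commun. Probab.} 11:230--241, 2006.

\bibitem{Ito} K.~It\^o.
Poisson point processes attached to Markov processes. In \emph{Proc. Sixth
Berkeley Symp. Math. Statist. Probab.}, Vol.~III, 225--239, 1972.

\bibitem{KKPW} A.~Kuznetsov, A.~E. Kyprianou, J.~C. Pardo and A.~R. Watson.
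The hitting time of zero for a stable process.
\emph{Electron. J. Probab.} 19, 2014.

\bibitem{Lam} J.~Lamperti.
Semi-stable Markov processes I.
\emph{Z. Wahrsch. Verw. Gebiete} 22:205--225, 1972.

\bibitem{PPR} H.~Pant\'i, J.~C. Pardo and V.~M. Rivero.
Recurrent extensions of real-valued self-similar Markov processes.
arXiv:1808.00129, 2018.

\bibitem{PRvS} J.~C. Pardo, V.~Rivero and K.~van Schaik.
On the density of exponential functionals of L\'evy processes.
\emph{Bernoulli} 19, 2013. arXiv:1107.3760.

\bibitem{Riv05} V.~Rivero.
Recurrent extensions of self-similar Markov processes and Cram\'er's condition.
\emph{Bernoulli} 11:471--509, 2005.

\bibitem{Riv07} V.~Rivero.
Recurrent extensions of self-similar Markov processes and Cram\'er's condition
II. \emph{Bernoulli} 13:1053--1070, 2007.

\bibitem{Riv15} V.~Rivero.
Entrance laws for positive self-similar Markov processes.
arXiv:1507.05229, 2015.

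\bibitem{Sal} T.~S. Salisbury.
On the It\^o excursion process.
\emph{Probab. Theory Related Fields} 73:319--350, 1986.

\bibitem{VA} J.~Vuolle-Apiala.
It\^o excursion theory for self-similar Markov processes.
\emph{Ann. Probab.} 22:546--565, 1994.

\end{thebibliography}

\end{document}
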